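\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Ci}{\mathcal{C}^{\infty}(\overline{\Omega})}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sobolev estimates for weighted Bergman projections]
{On Sobolev estimates for weighted Bergman projections: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the directional $L^{2}$-Sobolev estimate of
P.~Charpentier, Y.~Dupain \& M.~Mounkaila for the Bergman projection with
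weight $\eta(-\rho)^{r}$ on a smoothly bounded pseudoconvex domain of finite
type. Apart from calculus, it uses only H\"ormander's $L^{2}$ estimate and
Catlin's property (P). It applies to every real $r\geq0$ and to every smoothly
bounded pseudoconvex domain with that property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^{n}$ be a smoothly bounded pseudoconvex domain with
defining function $\rho$, and let $\omega=\eta(-\rho)^{r}$, where $r\geq0$ and
$\eta$ is smooth and positive on $\overline{\Omega}$. The weighted Bergman
projection $P_{\omega}$ sends a function of $L^{2}(\omega)$ to the nearest
holomorphic one. The question is how much smoothness up to the boundary it
preserves.

For $\omega\equiv1$, A.-K.~Herbig and J.~D.~McNeal \cite{HM}, and then the same
authors with E.~J.~Straube \cite{HMS}, showed that when the projection is
Sobolev regular, derivatives of the data in one suitable direction control all
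derivatives of the projection. For $\Omega$ of finite type and $r$ rational,
P.~Charpentier, Y.~Dupain and M.~Mounkaila proved this for $P_{\omega}$
\cite[Theorem 2.1]{CDM2}. They pass to a Hartogs domain built on a
Diederich--Forn\ae ss defining function, whose finite type they had established
in \cite{CDM1}. There they apply the subelliptic estimates for the
$\db$-Neumann problem and the theorem of \cite{HMS}, and they return to
$\Omega$ through interpolated Sobolev spaces. For convex domains of finite
type, P.~Charpentier and Y.~Dupain later obtained the non-directional estimate
for real $r\geq0$ \cite[Proposition 6.2]{CD}.

In this note we prove the theorem of \cite{CDM2} on $\Omega$ itself. No
regularity theorem for the $\db$-Neumann problem or for any Bergman projection
is used, and there is no interpolation. The two results that we quote, due to
L.~H\"ormander and D.~Catlin, involve no Sobolev norm. The rationality of $r$
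plays no role, and finite type enters only through property (P).

\section{Notations and main results}\label{sec:main}

We write $\delta=-\rho$, a function comparable on $\Omega$ to the distance to
the boundary, and $d\lambda$ for the Lebesgue measure. For a continuous weight
$\mu>0$ on $\Omega$, the space $L^{2}(\mu)$ has scalar product
$\sca{u}{v}_{\mu}=\int_{\Omega}u\overline{v}\mu\,d\lambda$ and norm
$\nm{\cdot}_{\mu}$. Its holomorphic elements form a closed subspace $A(\mu)$.
We denote by $P_{\mu}$ the orthogonal projection onto $A(\mu)$ and set
$Q_{\mu}=\mathrm{Id}-P_{\mu}$. The derivatives $\partial_{j}$ and
$\partial^{\alpha}$ are taken in $z$, not in $\overline{z}$. For $\xi\in\C^{n}$
we put $\partial\varphi(\xi)=\sum\partial_{j}\varphi\,\xi_{j}$ and
$H_{\varphi}(\xi)=\sum\partial_{i}\db_{j}\varphi\,\xi_{i}\overline{\xi_{j}}$.

A vector field $T$ with coefficients in $\Ci$ is \emph{tangential and complex
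transversal} if
\[
T=\theta\sum_{j}\left(\db_{j}\rho\,\partial_{j}-\partial_{j}\rho\,\db_{j}\right)
+Y_{1}+\overline{Y_{2}},
\]
where $\theta\in\Ci$ has no zero on $\partial\Omega$ and $Y_{1},Y_{2}$ are
$(1,0)$ fields with $Y_{i}\rho=0$ on $\partial\Omega$. The Hilbert space
$L^{2}_{k,T}(\omega)$ consists of the $u$ such that $T^{l}u\in L^{2}(\omega)$
for $0\leq l\leq k$, in the sense of distributions. Its norm is written
$\nm{u}_{k,T}$. In $L^{2}_{k}(\omega)$ all derivatives of order at most $k$ are
required to be in $L^{2}(\omega)$.

The domain has \emph{property} (P) if for every $M>0$ there is a
plurisubharmonic $\psi\in\Ci$ with $0\leq\psi\leq1$ and
$H_{\psi}(\xi)\geq M|\xi|^{2}$ on $\partial\Omega$.

Our main result contains Theorem 2.1 of \cite{CDM2}:

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^{n}$ be a smoothly bounded pseudoconvex domain which is of
finite type or, more generally, has property \textup{(P)}. Let
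$\omega=\eta(-\rho)^{r}$, where $\rho$ is any smooth defining function,
$r\geq0$ is real and $\eta\in\Ci$ is strictly positive. Let $T$ be tangential
and complex transversal. Then $P_{\omega}$ is bounded from
$L^{2}_{k,T}(\omega)$ to $L^{2}_{k}(\omega)$ for every $k\in\N$.
\end{thm}

\begin{cor*}
Under these hypotheses, $P_{\omega}$ is continuous from
$\bigcap_{k}L^{2}_{k,T}(\omega)$ to $\Ci$.
\end{cor*}

The field $T$ intervenes only through the following proposition, which needs
no pseudoconvexity. Its first part is a weighted form of the main step of
\cite{HMS}, and its second part is a form of Hardy's inequality.

\begin{prop}\label{prop:T}
Let $k\geq1$.
\begin{enumerate}
\item For $u\in L^{2}_{k,T}(\omega)$ and $g\in A(\omega)$,
$|\sca{u}{g}_{\omega}|\lesssim\nm{u}_{k,T}\nm{g}_{\delta^{r+2k}}$.
\item Let $a\geq0$. If $F$ is holomorphic and
$\partial^{\beta}F\in L^{2}(\delta^{a+2k})$ for $|\beta|\leq k$, then
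$F\in L^{2}(\delta^{a})$.
\end{enumerate}
\end{prop}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Proposition
\ref{prop:T} in Section \ref{sec:T}. The two quoted results are the following.

\begin{thm*}[D.~Catlin \cite{Cat}]
Every smoothly bounded pseudoconvex domain of finite type has property
\textup{(P)}.
\end{thm*}

\begin{thm*}[L.~H\"ormander \cite{Hor}, in the form of J.-P.~Demailly
{\cite[Th\'eor\`eme 4.1]{Dem}}]
Let $\varphi$ be smooth and strictly plurisubharmonic in a bounded pseudoconvex
domain $\Omega$, and $\mu=e^{-\varphi}$. Let $v\in L^{2}(\mu)$ be smooth in
$\Omega$, and let $\Theta\geq0$ be a measurable function such that
$|\partial\overline{v}(\xi)|^{2}\leq\Theta H_{\varphi}(\xi)$ for all $\xi$. Then
$Q_{\mu}v$, the minimal solution of $\db w=\db v$, satisfies
\[
\nm{Q_{\mu}v}_{\mu}^{2}\leq\int_{\Omega}\Theta\mu\,d\lambda .
\]
\end{thm*}

The plan of the proof is this. Let $f=P_{\omega}u$. Proposition \ref{prop:T}
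bounds the scalar products of $f$ with holomorphic functions. An integration by
parts, of the kind introduced by S.~Bell \cite{Bel}, turns this into
information on the derivatives $\partial^{\alpha}f$. We test
$\partial^{\alpha}f$ against the projection of $W\partial^{\alpha}f$, for a
suitable function $W$ of $\delta$, and gain half a power of $\delta$ at each
step. H\"ormander's estimate, with a constant smaller than $1$, shows that the
projection keeps a fixed share of the norm. This way of using it comes from
B.~Berndtsson and P.~Charpentier \cite{BC}. The error made by multiplying a test
function by a smooth function is treated by solving a $\db$-equation, as in
\cite{CDM2}, and property (P) makes it negligible.

We often use Cauchy's estimates on balls of radius comparable to $\delta$. By
Fubini's theorem they give, for $F$ holomorphic and any real $a$,
\begin{equation}\label{eq:cauchy}
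\nm{\delta^{|\alpha|}\partial^{\alpha}F}_{\delta^{a}}\lesssim\nm{F}_{\delta^{a}}.
\end{equation}

\emph{The case $k=0$ being trivial, we fix $k\geq1$. We also fix a smooth
function $0\leq\chi\leq1$, equal to $0$ on $]-\infty,1/2]$ and to $1$ on
$[1,+\infty[$, and put $\chi_{\varepsilon}=\chi(\delta/\varepsilon)$. Constants
implied by $\lesssim$ never depend on the parameters $t$ and $\varepsilon$.}

\section{Comparing weighted scalar products}\label{sec:compare}

We start from two identities. Here $K$ is any constant; it will be chosen
below.

\begin{prop}\label{prop:parts}
Let $m\in\N$ and $\nu=\delta^{r+m}e^{-K|z|^{2}}$. There are functions
$b_{\alpha}\in\Ci$, $|\alpha|\leq m$, and a differential operator $L$ of order
$m$ with coefficients in $\Ci$ such that, for $f,g\in A(\omega)$,
\[
\sca{Lf}{g}_{\nu}=\sca{f}{g}_{\omega},\qquad
\sca{\partial^{\alpha}f}{g}_{\nu}=\sca{L(b_{\alpha}f)}{g}_{\nu}.
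\]
\end{prop}

\begin{proof}
Put $b_{\alpha}=(-1)^{|\alpha|}\omega^{-1}\partial^{\alpha}\nu\in\Ci$. Let $v$
be the product of $f$ and a function of $\Ci$. Since $\partial\overline{g}=0$,
integration by parts gives
$\sca{\partial^{\alpha}(\chi_{\varepsilon}v)}{g}_{\nu}
=\sca{b_{\alpha}\chi_{\varepsilon}v}{g}_{\omega}$. By \eqref{eq:cauchy},
$\delta^{|\beta|}\partial^{\beta}v\in L^{2}(\omega)$ for all $\beta$, and the
functions $\delta^{|\beta|}\partial^{\beta}\chi_{\varepsilon}$ are bounded
uniformly in $\varepsilon$. So dominated convergence yields
\begin{equation}\label{eq:parts}
\sca{\partial^{\alpha}v}{g}_{\nu}=\sca{b_{\alpha}v}{g}_{\omega}.
\end{equation}
The $b_{\alpha}$ have no common zero in $\overline{\Omega}$. Indeed $b_{0}>0$
in $\Omega$, and on $\partial\Omega$, for $|\alpha|=m$, $b_{\alpha}$ is a
nonzero multiple of $\prod_{j}(\partial_{j}\delta)^{\alpha_{j}}$. Hence there
are $c_{\alpha}\in\Ci$ with $\sum b_{\alpha}c_{\alpha}=1$. Set
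$Lv=\sum\partial^{\alpha}(c_{\alpha}v)$. By \eqref{eq:parts},
$\sca{Lv}{g}_{\nu}=\sca{v}{g}_{\omega}$. Take $v=f$ for the first identity. For
the second, take $v=b_{\alpha}f$ and use \eqref{eq:parts} again.
\end{proof}

We now choose $K$, by a standard computation (compare \cite{Koh,DF}).
Pseudoconvexity gives
\[
H_{\rho}(\xi)\geq-C|\xi|\left(|\partial\delta(\xi)|+\delta|\xi|\right)
\quad\text{on }\overline{\Omega}.
\]
At a boundary point this is seen by splitting $\xi$ into its complex tangential
and normal parts, and moving away from the nearest boundary point changes the
coefficients by $O(\delta)$. Therefore, for all $t\geq0$,
\[
H_{-\log(\delta+t)}(\xi)
=\frac{H_{\rho}(\xi)}{\delta+t}+\frac{|\partial\delta(\xi)|^{2}}{(\delta+t)^{2}}
\geq\frac{3}{4}\,\frac{|\partial\delta(\xi)|^{2}}{(\delta+t)^{2}}-C'|\xi|^{2}.
\]
We take $K=1+(r+2k)C'$. For $a\geq0$, $b>0$, $a+b\leq r+2k$ and $0<t\leq1$, let
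\begin{equation}\label{eq:mu}
\mu=\delta^{a}(\delta+t)^{b}e^{-K|z|^{2}},\qquad
q=\frac{a}{\delta^{2}}+\frac{b}{(\delta+t)^{2}}.
\end{equation}
Then $A(\mu)=A(\delta^{a})$ as sets, and
\begin{equation}\label{eq:hess}
H_{-\log\mu}(\xi)\geq\tfrac{3}{4}\,q\,|\partial\delta(\xi)|^{2}+|\xi|^{2}.
\end{equation}

The next lemma collects what we need from H\"ormander's theorem. Part (2) is
the usual compactness of Hankel operators (see \cite{Cat,FS}), stated uniformly
in $t$. For density results related to (3), see \cite{CFW}.

\begin{lem}\label{lem:H}
Let $\mu$ and $q$ be given by \eqref{eq:mu}.
\begin{enumerate}
\item If $v\in L^{2}(\mu)$ is smooth in $\Omega$ and $\db v=w\,\db\delta$, then
\[
\nm{Q_{\mu}v}_{\mu}^{2}\leq\frac{4}{3}\int_{\Omega}\frac{|w|^{2}}{q}\,\mu\,d\lambda .
\]
\item Let $\varphi\in\Ci$. For each $\varepsilon>0$ there is a compact set
$E\subset\Omega$, independent of $t$, such that
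\[
\nm{Q_{\mu}(\varphi g)}_{\mu}\lesssim\varepsilon\nm{g}_{\mu}+\sup_{E}|g|,
\qquad g\in A(\mu).
\]
\item $A(\omega)$ is dense in $A(\delta^{r+p})$ for $0\leq p\leq2k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is H\"ormander's theorem combined with \eqref{eq:hess}.

For (2), property (P) gives a plurisubharmonic $\psi$ with $0\leq\psi\leq1$ and
$H_{\psi}(\xi)\geq\varepsilon^{-2}|\xi|^{2}$ outside a compact set $E$. Apply
H\"ormander's theorem to $\varphi g$ with the weight $\mu e^{-\psi}$. By
\eqref{eq:hess} we may take $\Theta=|g\,\db\varphi|^{2}$ on $E$ and
$\Theta=\varepsilon^{2}|g\,\db\varphi|^{2}$ elsewhere. This bounds the distance
from $\varphi g$ to $A(\mu)$ as stated, because
$e^{-1}\mu\leq\mu e^{-\psi}\leq\mu$.

For (3), let $p>0$ and $h\in A(\delta^{r+p})$. Apply (1) with $a=r$, $b=p$ and
$v=\chi_{t}h$. Here $w=t^{-1}\chi'(\delta/t)h$ is supported where
$t/2\leq\delta\leq t$. On that set $q\gtrsim t^{-2}$ and
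$\mu\lesssim\delta^{r+p}$. Thus
\[
\nm{Q_{\mu}v}_{\delta^{r+p}}^{2}\lesssim\nm{Q_{\mu}v}_{\mu}^{2}
\lesssim\int_{\{0<\delta\leq t\}}|h|^{2}\delta^{r+p}d\lambda\longrightarrow0
\quad\text{as }t\to0 .
\]
So the functions $P_{\mu}v\in A(\omega)$ tend to $h$ in $L^{2}(\delta^{r+p})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem reduces to a statement on holomorphic functions alone:

\begin{thm}\label{thm:hol}
Let $\Omega$ and $\omega$ be as in Theorem \ref{thm:main}. Let $f\in A(\omega)$
satisfy $|\sca{f}{g}_{\omega}|\lesssim\nm{g}_{\delta^{r+2k}}$ for all
$g\in A(\omega)$. Then $\partial^{\alpha}f\in L^{2}(\delta^{r+|\alpha|})$ for
$|\alpha|\leq2k$.
\end{thm}

Indeed, let $u\in L^{2}_{k,T}(\omega)$ and $f=P_{\omega}u$. For
$g\in A(\omega)$ we have $\sca{f}{g}_{\omega}=\sca{u}{g}_{\omega}$, so Theorem
\ref{thm:hol} applies by Proposition \ref{prop:T}\,(1). All derivatives of $f$
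of order at most $2k$ are then in $L^{2}(\delta^{r+2k})$. By Proposition
\ref{prop:T}\,(2), those of order at most $k$ are in $L^{2}(\omega)$. Thus
$P_{\omega}$ maps $L^{2}_{k,T}(\omega)$ into $L^{2}_{k}(\omega)$. It is bounded
on $L^{2}(\omega)$, so the closed graph theorem gives Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:hol}]
Constants may now depend on $f$. The following lemma is the inductive step.

\begin{lem}\label{lem:step}
Let $m\in\N$ and $s\in\{0,\frac12\}$, and assume that $p=m-s$ lies in
$[0,2k-\frac12]$. Suppose that $\partial^{\alpha}f\in L^{2}(\delta^{r+m+s})$ for
$|\alpha|=m$ and $\partial^{\alpha}f\in L^{2}(\delta^{r+m-1})$ for $|\alpha|<m$.
Then $\partial^{\alpha}f\in L^{2}(\delta^{r+m+s-1/2})$ for $|\alpha|=m$.
\end{lem}

\begin{proof}[Proof of the lemma]
Take $\nu$, $b_{\alpha}$ and $L$ from Proposition \ref{prop:parts}. The product
$\sca{\cdot}{\cdot}_{\nu}$ is continuous on
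$L^{2}(\delta^{r+m+s})\times L^{2}(\delta^{r+p})$. So that proposition, the
hypothesis on $f$ and Lemma \ref{lem:H}\,(3) give, for all
$g\in A(\delta^{r+p})$ and $|\alpha|=m$,
\begin{equation}\label{eq:two}
|\sca{Lf}{g}_{\nu}|\lesssim\nm{g}_{\delta^{r+2k}},\qquad
\sca{\partial^{\alpha}f}{g}_{\nu}=\sca{L(b_{\alpha}f)}{g}_{\nu}.
\end{equation}
For $0<t\leq1$ put
\[
\mu=\mu_{t}=\delta^{r+p}(\delta+t)^{1/2}e^{-K|z|^{2}},\qquad
W=\frac{\nu}{\mu}=\frac{\delta^{s}}{(\delta+t)^{1/2}},\qquad
N_{t}=\max_{|\alpha|=m}\nm{W\partial^{\alpha}f}_{\mu}.
\]
Since $W^{2}\mu=\delta^{r+m+s}(\delta+t)^{-1/2}e^{-K|z|^{2}}$, the number
$N_{t}$ is finite, and $\nm{W\partial^{\alpha}f}_{\mu}\lesssim1$ for
$|\alpha|<m$. By monotone convergence, the lemma says that $N_{t}$ stays
bounded as $t\to0$. Suppose instead that $N_{t}\to\infty$. Let $t\to0$ along a
sequence on which the maximum is attained at the same $\alpha$, and set
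\[
F=\partial^{\alpha}f,\qquad g_{t}=P_{\mu}(WF)\in A(\delta^{r+p}).
\]

\emph{The norm of $g_{t}$ is comparable to $N_{t}$.} We have
\[
\db(WF)=WF\left(\frac{s}{\delta}-\frac{1}{2(\delta+t)}\right)\db\delta,\qquad
\left(\frac{s}{\delta}-\frac{1}{2(\delta+t)}\right)^{2}\leq\frac{q}{2},
\]
where $q=(r+p)\delta^{-2}+\frac12(\delta+t)^{-2}$. The inequality is clear for
$s=0$. For $s=\frac12$ its left side is at most $\frac14\delta^{-2}$, and
$p\geq\frac12$. Lemma \ref{lem:H}\,(1) gives
$\nm{Q_{\mu}(WF)}_{\mu}^{2}\leq\frac23N_{t}^{2}$, whence
\begin{equation}\label{eq:share}
\tfrac13N_{t}^{2}\leq\nm{g_{t}}_{\mu}^{2}\leq N_{t}^{2}.
\end{equation}

\emph{The functions $g_{t}/N_{t}$ tend to $0$ on compact sets.} They are
bounded in $A(\mu_{0})$, where
$\mu_{0}=\delta^{r+p+1/2}e^{-K|z|^{2}}\leq\mu_{t}$. After passing to a
subsequence, they converge locally uniformly to some $G\in A(\mu_{0})$. For
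$h\in A(\omega)$,
\[
\sca{G}{h}_{\mu_{0}}=\lim\frac{\sca{g_{t}}{h}_{\mu_{t}}}{N_{t}}
=\lim\frac{\sca{F}{h}_{\nu}}{N_{t}}=0 .
\]
The first equality holds because, by \eqref{eq:share}, a neighborhood $U$ of
the boundary contributes at most $\nm{h\mathbf{1}_{U}}_{\mu_{1}}$, whatever $t$.
Lemma \ref{lem:H}\,(3) now forces $G=0$.

\emph{Conclusion.} We have
$\nm{g_{t}}_{\mu}^{2}=\sca{WF}{g_{t}}_{\mu}=\sca{F}{g_{t}}_{\nu}$. Using the
identity in \eqref{eq:two} and commuting $L$ with $b_{\alpha}$, we get
\[
\nm{g_{t}}_{\mu}^{2}
=\sca{Lf}{P_{\mu}(\overline{b_{\alpha}}g_{t})}_{\nu}
+\sca{WLf}{Q_{\mu}(\overline{b_{\alpha}}g_{t})}_{\mu}
+\sca{W[L,b_{\alpha}]f}{g_{t}}_{\mu}.
\]
The first term is $O(N_{t})$, by \eqref{eq:two} and because
$\delta^{r+2k}\lesssim\mu$. So is the third, because $[L,b_{\alpha}]$ has order
less than $m$. For the second we use $\nm{WLf}_{\mu}\lesssim N_{t}+1$ and Lemma
\ref{lem:H}\,(2). With \eqref{eq:share} this gives
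\[
N_{t}^{2}\lesssim N_{t}+(N_{t}+1)\Bigl(\varepsilon N_{t}+\sup_{E}|g_{t}|\Bigr).
\]
Divide by $N_{t}^{2}$ and let $t\to0$. We obtain $1\lesssim\varepsilon$ for every
$\varepsilon>0$, which is absurd.
\end{proof}

We finish by induction on $|\alpha|$, the case $\alpha=0$ being part of the
hypothesis. Assume the conclusion for $|\alpha|\leq m$, where $m<2k$. The lemma
with $(m,0)$ puts the derivatives of order $m$ in $L^{2}(\delta^{r+m-1/2})$. By
\eqref{eq:cauchy}, those of order $m+1$ are in $L^{2}(\delta^{r+m+3/2})$. The
lemma with $(m+1,\frac12)$ then puts them in $L^{2}(\delta^{r+m+1})$.
\end{proof}

\begin{proof}[Proof of the corollary]
If $u\in\bigcap_{k}L^{2}_{k,T}(\omega)$, every derivative of $P_{\omega}u$ is in
$L^{2}(\omega)\subset L^{2}(\delta^{2l})$, where $l\geq1$ is an integer with
$2l\geq r$. By Proposition \ref{prop:T}\,(2), with $a=0$ and $k=l$, every
derivative is in $L^{2}(\Omega)$. Sobolev's lemma and the closed graph theorem
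complete the proof.
\end{proof}

\begin{rem*}
Property (P) is used only in Lemma \ref{lem:H}\,(2). The argument does not cover
$-1<r<0$, a range asked about in \cite{CDM1}, and it says nothing on the $L^{p}$
and Lipschitz estimates proved in \cite{CDM2} for special classes of domains.
\end{rem*}

\section{Proof of Proposition \ref{prop:T}}\label{sec:T}

As in \cite{HMS}, we write a holomorphic function as a $k$-th derivative along
$\overline{T}$ by integrating it along curves that enter the domain. We take
these curves from the Taylor polynomial of the complex flow, so that all $k$
integrations are done at once and no operator calculus is needed.

The function $\sigma=\sum\partial_{j}\delta\,\overline{T}z_{j}$ equals
$\overline{\theta}\sum|\partial_{j}\rho|^{2}\neq0$ on $\partial\Omega$. Let
$S=\overline{\sigma}\,\overline{T}$, extended smoothly to $\C^{n}$ with compact
support. Letting $S$ act on each coordinate of $z$, set
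\[
\Phi_{t}(z)=\sum_{j=0}^{k}\frac{t^{j}}{j!}S^{j}z,\quad\text{so that}\quad
(\partial_{t}-S)\Phi_{t}=-\frac{t^{k}}{k!}S^{k+1}z .
\]
For $0\leq t\leq t_{0}$, with $t_{0}$ small, $\Phi_{t}$ is a diffeomorphism of
$\C^{n}$ close to the identity in $\mathcal{C}^{1}$. At $t=0$ and for
$z\in\partial\Omega$, the $t$-derivatives of $\delta(\Phi_{t}z)$ and
$\delta(\Phi_{t}^{-1}z)$ are $2|\sigma|^{2}$ and $-2|\sigma|^{2}$. They stay
away from $0$ for $z$ near $\partial\Omega$ and $t$ small. Shrinking $t_{0}$, we
get for $z\in\Omega$
\begin{equation}\label{eq:flow}
\delta(\Phi_{t}z)\simeq\delta(z)+t,\qquad
\int_{\{0\leq t\leq t_{0}\,:\,\Phi_{t}^{-1}z\in\Omega\}}
\delta(\Phi_{t}^{-1}z)^{-1/2}dt\lesssim\delta(z)^{1/2},
\end{equation}
both statements being trivial for $z$ away from the boundary.

\begin{lem}\label{lem:hardy}
For $v\geq0$ measurable, let $Jv(z)=\int_{0}^{t_{0}}t^{k-1}v(\Phi_{t}z)\,dt$.
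Then $\nm{Jv}_{\delta^{a}}\lesssim\nm{v}_{\delta^{a+2k}}$ for $a\geq0$.
\end{lem}

\begin{proof}
By \eqref{eq:flow}, both $t$ and $\delta(z)$ are $\lesssim\delta(\Phi_{t}z)$, and
$\int_{0}^{t_{0}}\delta(\Phi_{t}z)^{-3/2}dt\lesssim\delta(z)^{-1/2}$. The
Cauchy--Schwarz inequality therefore gives
\[
\delta(z)^{a}Jv(z)^{2}\lesssim\delta(z)^{-1/2}
\int_{0}^{t_{0}}\bigl(\delta^{a+2k-1/2}v^{2}\bigr)(\Phi_{t}z)\,dt .
\]
Integrate over $\Omega$, take $\Phi_{t}z$ as the new variable, and use the
second part of \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Let $g$ be holomorphic and $w(t,z)=g(\Phi_{t}z)$. Taylor's formula at $t_{0}$
reads
\begin{equation}\label{eq:taylor}
g=R_{0}+c\int_{0}^{t_{0}}t^{k-1}\partial_{t}^{k}w\,dt,\qquad
c=\frac{(-1)^{k}}{(k-1)!}.
\end{equation}
Here $R_{0}$ involves only derivatives of $g$ on the relatively compact subset
$\Phi_{t_{0}}(\Omega)$ of $\Omega$. So $R_{0}$ is bounded, and
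$\sup|R_{0}|\lesssim\nm{g}_{\delta^{r+2k}}$. Since
$|\partial_{t}^{k}w|\lesssim\sum_{|\beta|\leq k}|\partial^{\beta}g|\circ\Phi_{t}$,
Lemma \ref{lem:hardy} proves (2).

For (1), the chain rule for the holomorphic function $g$ gives
\[
(\partial_{t}-S)w=-\frac{t^{k}}{k!}\sum_{j}(\partial_{j}g)(\Phi_{t}z)\,S^{k+1}z_{j}.
\]
Apply $\sum_{i=0}^{k-1}\partial_{t}^{i}S^{k-1-i}$ to both sides. Each of these
$k-1$ differentiations lowers the power of $t$ by one, or raises the order of
the derivative of $g$ by one, or does neither. Hence
\[
|(\partial_{t}^{k}-S^{k})w|
\lesssim\sum_{|\beta|\leq k}t^{|\beta|}|\partial^{\beta}g|(\Phi_{t}z)
\lesssim g^{*}(\Phi_{t}z),\qquad
g^{*}=\sum_{|\beta|\leq k}\delta^{|\beta|}|\partial^{\beta}g| .
\]
Put $G=c\int_{0}^{t_{0}}t^{k-1}w\,dt$, which is smooth in $\Omega$. Then
\eqref{eq:taylor} becomes $g=S^{k}G+R$, with $|G|+|R|\lesssim|R_{0}|+Jg^{*}$. By
Lemma \ref{lem:hardy} and \eqref{eq:cauchy},
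\[
\nm{G}_{\omega}+\nm{R}_{\omega}\lesssim\nm{g}_{\delta^{r+2k}}.
\]
As $T$ is tangential, $T\delta/\delta\in\Ci$. It follows that the formal adjoint
$S^{*}$ of $S$ in $L^{2}(\omega)$ is $-\sigma T$ plus a function of $\Ci$, and
that each $T^{l}\chi_{\varepsilon}$ is bounded uniformly in $\varepsilon$. Since
$\chi_{\varepsilon}u$ has compact support in $\Omega$,
\[
|\sca{\chi_{\varepsilon}u}{g}_{\omega}|
=\bigl|\sca{(S^{*})^{k}(\chi_{\varepsilon}u)}{G}_{\omega}
+\sca{\chi_{\varepsilon}u}{R}_{\omega}\bigr|
\lesssim\nm{u}_{k,T}\nm{g}_{\delta^{r+2k}}.
\]
Letting $\varepsilon\to0$ proves (1).
\end{proof}

\begin{thebibliography}{CDM14}

\bibitem[Bel81]{Bel}
S.~Bell, \emph{Biholomorphic mappings and the $\db$-problem},
Ann. of Math. (2) \textbf{114} (1981), 103--113.

\bibitem[BC00]{BC}
B.~Berndtsson and P.~Charpentier, \emph{A Sobolev mapping property of the
Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

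\bibitem[Cat84]{Cat}
D.~Catlin, \emph{Global regularity of the $\db$-Neumann problem},
Proc. Sympos. Pure Math., vol.~41, Amer. Math. Soc., 1984, pp.~39--49.

\bibitem[CD23]{CD}
P.~Charpentier and Y.~Dupain, \emph{On weighted $L^{p}$-Sobolev estimates for
solutions of the $\db$-equation on lineally convex domains of finite type and
application}, arXiv:2312.03394.

\bibitem[CDM12]{CDM1}
P.~Charpentier, Y.~Dupain, and M.~Mounkaila, \emph{Estimates for weighted
Bergman projections on pseudo-convex domains of finite type in $\C^{n}$},
arXiv:1212.1078.

\bibitem[CDM14]{CDM2}
P.~Charpentier, Y.~Dupain, and M.~Mounkaila, \emph{On estimates for weighted
Bergman projections}, arXiv:1403.3412.

\bibitem[CFW24]{CFW}
B.-Y.~Chen, J.~E.~Forn\ae ss, and J.~Wu, \emph{Density in weighted Bergman
spaces and Bergman completeness of Hartogs domains}, arXiv:2402.16494.

\bibitem[Dem82]{Dem}
J.-P.~Demailly, \emph{Estimations $L^{2}$ pour l'op\'erateur $\db$ d'un fibr\'e
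vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[DF77]{DF}
K.~Diederich and J.~E.~Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly
plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977),
129--141.

\bibitem[FS99]{FS}
S.~Fu and E.~J.~Straube, \emph{Compactness in the $\db$-Neumann problem},
arXiv:math/9912122.

\bibitem[HM12]{HM}
A.-K.~Herbig and J.~D.~McNeal, \emph{A smoothing property of the Bergman
projection}, Math. Ann. \textbf{354} (2012), 427--449.

\bibitem[HMS14]{HMS}
A.-K.~Herbig, J.~D.~McNeal, and E.~J.~Straube, \emph{Duality of holomorphic
function spaces and smoothing properties of the Bergman projection},
Trans. Amer. Math. Soc. \textbf{366} (2014), 647--665.

\bibitem[H\"or65]{Hor}
L.~H\"ormander, \emph{$L^{2}$ estimates and existence theorems for the $\db$
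operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Koh73]{Koh}
J.~J.~Kohn, \emph{Global regularity for $\db$ on weakly pseudo-convex
manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\end{thebibliography}

\end{document}
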